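\documentclass[a4paper]{article}
\usepackage{fullpage}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks=true,citecolor=red]{hyperref}

\newcommand{\Oh}{\mathcal{O}}
\newcommand{\self}{\mathsf{self}}
\newcommand{\pa}{\mathsf{par}}
\newcommand{\blk}{\mathsf{blk}}
\newcommand{\tp}{\mathsf{top}}
\newcommand{\kind}{\mathsf{kind}}
\newcommand{\col}{\mathsf{col}}
\newcommand{\ins}{\mathsf{in}}
\newcommand{\up}{\mathsf{up}}
\newcommand{\ends}{\mathsf{end}}
\newcommand{\eq}{\operatorname{eq}}
\newcommand{\stw}{\sigma_{\mathrm{tw}}}
\newcommand{\spw}{\sigma_{\mathrm{pw}}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{Close relatives of Feedback Vertex Set:\\ the constant in the exponent}
\author{Claude}
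\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Jacob, Bellitto, Defrain, and Pilipczuk (IPEC 2021) solved \textsc{Subset Odd Cycle Transversal} and \textsc{Subset Even Cycle Transversal} in time $2^{\Oh(k\log k)}\cdot n$ on graphs of treewidth $k$. They obtained the same bound for \textsc{Subset Feedback Vertex Set} and \textsc{Node Multiway Cut} on graphs given as $k$-expressions. We prove the following for these four problems and for \textsc{Even Cycle Transversal}.
\begin{itemize}
\item All five can be solved in time $2^{k\log_2k+\Oh(k)}\cdot n$, given a tree decomposition of width $k$ or a clique-width (even a multi-clique-width) expression with $k$ labels.
\item The leading constant $1$ is optimal unless CNF-SAT can be solved in time $(2-\varepsilon)^p$, up to polynomial factors, on formulas of pathwidth $p$. With no hypothesis at all, the best constant for pathwidth equals the corresponding constant for CNF-SAT. For all problems but \textsc{Even Cycle Transversal}, the best constants for treewidth and clique-width equal the treewidth constant of CNF-SAT.
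\item All five can be solved in time $2^{\Oh(r^2)}n^{\Oh(1)}$ on graphs of rank-width $r$, and in time $n^{\Oh(m)}$ given a layout of mim-width $m$. The previous bounds for \textsc{Subset Feedback Vertex Set} and \textsc{Node Multiway Cut} were $2^{\Oh(r^3)}n^{\Oh(1)}$ and $n^{\Oh(m^2)}$.
\end{itemize}
The algorithms rest on a certificate that gives each vertex four pointers into one rooted forest and that is checked on each edge by equality tests.
\end{abstract}

\section{Introduction}

For many problems on graphs of bounded width, the dependence of the running time on the width is now known very precisely. \textsc{Feedback Vertex Set} is a good example. It has randomized algorithms with dependence $3^k$ on treewidth~\cite{CNP11} and $6^k$ on clique-width~\cite{BK26}, and reductions from satisfiability match both bases.

Our knowledge of its close relatives is coarser. Given a graph and a vertex set $S$, \textsc{Subset Feedback Vertex Set} (SFVS) asks for a smallest vertex set meeting all cycles through $S$. \textsc{Subset Odd Cycle Transversal} (SOCT) and \textsc{Subset Even Cycle Transversal} (SECT) ask to meet only the odd, respectively even, cycles through $S$. \textsc{Even Cycle Transversal} (ECT) is SECT with $S=V(G)$, and \textsc{Node Multiway Cut} (NMwC) asks to separate given terminals pairwise. We call these \emph{the five problems}.

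Bergougnoux, Bonnet, Brettell, and Kwon~\cite{BBBK20} showed that, under the Exponential Time Hypothesis (ETH), none of them can be solved in time $2^{o(k\log k)}n^{\Oh(1)}$ on graphs of pathwidth $k$. They also gave $2^{\Oh(k\log k)}n^3$-time algorithms for SFVS, SOCT, and NMwC on graphs of treewidth $k$. Jacob, Bellitto, Defrain, and Pilipczuk~\cite{JBDP21} reached $2^{\Oh(k\log k)}n$ for all five problems on graphs of treewidth $k$, and for SFVS and NMwC on graphs given as $k$-expressions. These results leave the constant in the exponent undetermined, and their clique-width part does not cover the three problems involving parity.

\paragraph*{Treewidth and clique-width.}
Our first result addresses both points. It also covers multi-clique-width~\cite{Fur17}, a common generalization of treewidth and clique-width.

\begin{theorem}\label{thm:main}
Each of the five problems, with vertex weights, can be solved deterministically in time
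\[k^k\cdot 2^{\Oh(k)}\cdot n\]
if the graph is given with a tree decomposition of width $k$ having $n$ nodes, or as a $k$-expression or a multi-$k$-expression of size $n$.
\end{theorem}

To our knowledge, not even a $2^{\Oh(k\log k)}$ bound was known for SOCT, SECT, or ECT on $k$-expressions. As usual for bounds of this precision, the decomposition is part of the input. Without it, Korhonen's $2$-approximation~\cite{Kor21} gives time $k^{2k}2^{\Oh(k)}n$ on $n$-vertex graphs of treewidth $k$. The constant in the factor $2^{\Oh(k)}$ is large, and we have not tried to reduce it.

Like~\cite{BBBK20,JBDP21}, we record block structure in a forest of size $\Oh(k)$. In~\cite{JBDP21} the forest describes the graph built so far, and a join node goes through all pairs of forests. Our forest describes the \emph{final} graph, so the two children of a join node can share it. This is a form of the ``expectation from the outside'' of Bui-Xuan, Such\'y, Telle, and Vatshelle~\cite{BSTV13}. The other ingredient is that all edges of a biclique can be checked at a single position of the forest. Hence a clique-width label costs no more than a vertex of a bag, namely one choice among $\Oh(k)$ positions.

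\paragraph*{Optimality of the constant.}
The choice of hypothesis needs care. Two preprints of October 2026, by OpenAI and by Anthropic, report subexponential algorithms for $3$-SAT; see~\cite{Mol26,KPS26}. These refute ETH and its strong version for bounded clause length. We therefore state an equivalence that assumes nothing.

Let $\stw$ be the infimum of all $\alpha$ such that CNF-SAT can be solved in time $2^{\alpha p}N^{\Oh(1)}$, given a tree decomposition of width $p$ of the primal graph. Here $N$ is the input length. Define $\spw$ in the same way for path decompositions, so that $\spw\le\stw\le1$. The \emph{exponent} of an unweighted graph problem for a width parameter is the infimum of all $\alpha$ such that the problem can be solved in time $k^{\alpha k}N^{\Oh(1)}$, given a decomposition or expression of width $k$.

\begin{theorem}\label{thm:equiv}
For pathwidth, each of the five problems has exponent $\spw$. For treewidth, clique-width, and multi-clique-width, the exponent of \textup{NMwC}, \textup{SFVS}, \textup{SOCT}, and \textup{SECT} is $\stw$, and the exponent of \textup{ECT} lies between $\spw$ and $\stw$.
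\end{theorem}

The statement $\spw=1$ is the Primal Pathwidth SETH of Lampis~\cite{Lam25}. It follows from the hypothesis that CNF-SAT with $v$ variables and unrestricted clauses has no $(2-\varepsilon)^vN^{\Oh(1)}$-time algorithm, which the new $3$-SAT algorithms are not known to refute~\cite{KPS26}. Under either hypothesis, all exponents in Theorem~\ref{thm:equiv} equal $1$, and the constant in Theorem~\ref{thm:main} is optimal for every problem and every parameter. If it turns out that $\spw<\stw$, the theorem leaves open the exponent of ECT for the last three parameters.

Equivalences with bounded-width satisfiability go back to Iwata and Yoshida~\cite{IY15} and Lampis~\cite{Lam25}. We pack Boolean variables into logarithmic groups, following Lokshtanov, Marx, and Saurabh~\cite{LMS18}. Byun and Matsubayashi~\cite{BM26} recently obtained the leading constant $1$ for directed \textsc{Disjoint Paths} on path decompositions. As in their lower bound, we make the number of values of a group slightly smaller than the width.

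\paragraph*{Rank-width and mim-width.}
Bergougnoux, Papadopoulos, and Telle~\cite{BPT22} solved SFVS and NMwC in time $2^{\Oh(r^3)}n^4$ for rank-width $r$, and in time $n^{\Oh(m^2)}$ given a layout of mim-width $m$. Our certificates save a factor of the width in both exponents, and they handle parity as well.

\begin{theorem}\label{thm:rank}
On $n$-vertex graphs, each of the five problems, with vertex weights, can be solved in time $2^{\Oh(r^2)}n^{\Oh(1)}$, where $r$ is the rank-width, and in time $n^{\Oh(m)}$, given a layout of mim-width at most $m\ge1$.
\end{theorem}

For weighted SFVS and SOCT the order $r^2$ is optimal. Adding an undeletable universal vertex, taken as the only member of $S$, reduces \textsc{Vertex Cover} to both problems. Molter~\cite{Mol26}, recovering an ETH bound of~\cite{BKN23}, excludes an effectively $o(r^2)$ exponent for \textsc{Independent Set}, and hence for \textsc{Vertex Cover}, unless $\mathrm{FPT}=\mathrm{W}[1]$.

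\medskip
Section~\ref{sec:prelim} fixes notation, and Section~\ref{sec:cert} introduces the certificates. Sections~\ref{sec:alg}, \ref{sec:sat}, and~\ref{sec:rank} prove Theorems~\ref{thm:main}, \ref{thm:equiv}, and~\ref{thm:rank}, respectively.

\section{Preliminaries}\label{sec:prelim}

Graphs are finite and simple, logarithms are binary, and $[k]=\{1,\dots,k\}$. A \emph{block} is a maximal $2$-connected subgraph or a bridge. In a connected graph with a root vertex, the \emph{top} of a block is its vertex closest to the root. Every vertex except the root is a non-top vertex of exactly one block, its \emph{home block}. We view a rooted forest as a poset in which $x<y$ means that $y$ is a proper ancestor of $x$.

\paragraph{The problems.}
An \emph{$S$-cycle} is a cycle containing a vertex of $S$. The \emph{forbidden} cycles are all $S$-cycles for SFVS, the odd ones for SOCT, and the even ones for SECT. A graph is \emph{feasible} if it has no forbidden cycle. Given $G$, $S$, and weights in $\mathbb Z_{>0}\cup\{\infty\}$, we seek a minimum-weight set $X$ such that $G-X$ is feasible. Vertices of infinite weight may not be deleted, and arithmetic on weights has unit cost. We assume $V(G)\ne\varnothing$. Then an optimal $X$ is never all of $V(G)$.

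In NMwC, the set $X$ must avoid the terminals and meet every path between two distinct terminals. This reduces to SFVS: make the terminals undeletable, add an undeletable vertex $s$ adjacent to all of them, and put $S=\{s\}$. So our algorithms need only treat SFVS, SOCT, and SECT.

\paragraph{Treewidth.}
We use standard \emph{nice} tree decompositions~\cite{Klo94}. They are rooted, have empty root and leaf bags, and consist of introduce, forget, and join nodes. A decomposition of width $k$ with $n$ nodes can be made nice in time $k^{\Oh(1)}n$, and paths remain paths. Going down from the root, we can give each vertex a \emph{slot} in $[k+1]$ so that vertices sharing a bag have different slots.

A tree decomposition of a constraint satisfaction problem (CSP) is one of its primal graph, in which two variables are adjacent if they share a constraint. The \emph{volume} of a bag is the product of the domain sizes of its variables. If values of variables carry costs, the textbook dynamic program finds a cheapest solution by enumerating the assignments of each bag.

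\paragraph{Clique-width.}
In a \emph{multi-$k$-expression}~\cite{Fur17}, each vertex carries a subset of $[k]$ as its labels. There are four operations:
\begin{itemize}
\item creating a vertex with a given set of labels;
\item taking a disjoint union;
\item $\eta_{i\times j}$, which makes all vertices with label $i$ adjacent to all vertices with label $j$, and is allowed when no vertex has both;
\item $\rho_{i\to J}$, which replaces label $i$, wherever it occurs, by the labels in $J\subseteq[k]$.
\end{itemize}
The size of an expression is its number of operations. A \emph{$k$-expression} is the special case in which every vertex always has exactly one label.

\paragraph{Compressions.}
We treat all these inputs at once by a variant of the DAG compressions of Bannach, Marwitz, and Tantau~\cite{BMT24}.

\begin{definition}
A \emph{compression} of $G$ consists of an acyclic digraph and a set of unordered pairs of its points, called \emph{links}. The points are the vertices of $G$, which have no incoming arcs, and additional \emph{gates}. Let $I(x)$ be the set of vertices of $G$ from which the point $x$ is reachable, possibly by a trivial path. We require that $I(x)\cap I(y)=\varnothing$ for every link $xy$, and that
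\[E(G)=\{uv : u\in I(x),\ v\in I(y)\text{ for some link }xy\}.\]
A tree decomposition of the compression is one of the graph formed by its arcs and links.
\end{definition}

Every graph is a compression of itself, with its edges as links. The reduction from NMwC adds one point to every bag.

\begin{lemma}\label{lem:compress}
A multi-$k$-expression of size $n$ can be turned in time $k^{\Oh(1)}n$ into a compression with a tree decomposition of width at most $k+1$ having $n$ nodes.
\end{lemma}

\begin{proof}
Going down the expression, we give each operation $t$ gates $a_t(1),\dots,a_t(k)$. The root receives fresh gates. A child $t'$ inherits the gates of its parent $t$, with two exceptions.
\begin{itemize}
\item If $t$ is $\eta_{i\times j}$, then $a_{t'}(i)$ and $a_{t'}(j)$ are fresh. We link them and add arcs from them to $a_t(i)$ and $a_t(j)$, respectively.
\item If $t$ is $\rho_{i\to J}$, then $a_{t'}(i)$ is fresh, and we add arcs from it to $a_t(j)$ for all $j\in J$.
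\end{itemize}
If $t$ creates $v$, we add an arc from $v$ to $a_t(i)$ for each label $i$ of $v$.

By induction, a vertex has label $i$ after operation $t$ if and only if it reaches $a_t(i)$ by arcs added for $t$ and its descendants. If $a_t(i)$ is fresh at $t$, all paths to it use only such arcs. Hence the links produce exactly the edges created by the operations $\eta_{i\times j}$. As the bag of $t$, take its gates together with the fresh gates of its child or the vertex that it creates.
\end{proof}

\section{Forest certificates for feasible graphs}\label{sec:cert}

Fix one of SFVS, SOCT, and SECT. In the certificate we have in mind, each vertex points to itself, to its home block, and to the top of that block. For SECT, a block meeting $S$ loses all its $S$-cycles when one suitable edge is removed. A fourth pointer describes the blocks that remain after this removal.

\subsection{Markings}

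A \emph{tag} consists of a value $\kind\in\{\text{free},\text{bip},\text{ring}\}$, three bits $\ins$, $\up$, $\col$, and a set $\ends\subseteq\{1,2\}$. The kind ``bip'' is allowed only for SOCT, and the kind ``ring'' only for SFVS and SECT. For SFVS we require $\ends=\varnothing$. Let $\Theta$ be the set of tags.

A \emph{mark} over a set $P$ consists of a tag and a tuple of four \emph{pointers} $(\self,\pa,\blk,\tp)\in P^4$. Its \emph{claims} are the pair $(\self,0)$ and the pairs $(\blk,i)$ for $i\in\ends$.

\begin{definition}\label{def:fit}
An ordered pair $(u,v)$ of marks has an \emph{inner placement} if $u$ and $v$ agree on $\tp$, $\blk$, and $\kind$. For this placement, let $\chi=\col(v)$. The pair has an \emph{outer placement} if $\tp(u)=\self(v)$. For this placement, let $\chi=0$. The pair \emph{fits} if it has a placement for which one of the following holds.
\begin{enumerate}[(E1),leftmargin=3em]
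\item $u$ is of kind free, and $\ins(u)=\ins(v)=0$.
\item $u$ is of kind bip, and $\col(u)\ne\chi$.
\item $u$ is of kind ring, $\col(u)\ne\chi$, $\pa(u)=\pa(v)$, and $\ins(u)=\ins(v)=\up(u)=\up(v)=0$.
\item $u$ is of kind ring, $\col(u)\ne\chi$, $\pa(u)=\self(v)$, and $\up(u)=\ins(v)$.
\item $u$ is of kind ring, $\col(u)=\chi$, and $1\in\ends(u)$. Moreover, $2\in\ends(v)$ if the placement is inner, and $2\in\ends(u)$ if it is outer.
\end{enumerate}
Two marks are \emph{compatible} if they fit in at least one order.
\end{definition}

For tuples $\tau,\tau'\in P^4$, let $\eq(\tau,\tau')=\{(i,j)\in[4]^2:\tau_i=\tau'_j\}$. Compatibility of marks $(\theta,\tau)$ and $(\theta',\tau')$ is a predicate $\mathrm{Comp}(\theta,\theta',\eq(\tau,\tau'))$. Definition~\ref{def:fit} defines this predicate for every subset of $[4]^2$ as its last argument. It is \emph{monotone} in that argument, since pointers are never required to differ.

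\begin{definition}
A \emph{valid marking} of a graph $H$ gives each vertex a mark over a common poset so that:
\begin{enumerate}[(V1),leftmargin=3em]
\item every vertex $u$ has $\self(u)<\pa(u)$ and $\self(u)<\tp(u)$, and $\ins(u)=1$ if and only if $u\in S$;
\item adjacent vertices have compatible marks;
\item no two vertices share a claim. In particular, $\self$ is injective.
\end{enumerate}
\end{definition}

\begin{lemma}\label{lem:cycle}
Let $C$ be a cycle in a validly marked graph, and let $f\in\{\pa,\tp\}$. Call an edge $uv$ \emph{level} if $f(u)=f(v)$, and \emph{rising to $v$} if $f(u)=\self(v)$. Suppose that every edge of $C$ is level or rising. Then either all are level, or $C$ has a vertex $a$ such that both edges of $C$ at $a$ rise to $a$ and all other edges of $C$ are level.
\end{lemma}

\begin{proof}
By (V1), $f$ strictly increases along a rising edge. Suppose that some edge is not level. Choose $u$ on $C$ with $f(u)$ minimal, and let $A$ be the maximal path of level edges of $C$ containing $u$. By minimality, the edges of $C$ that continue $A$ at its two ends rise away from $A$. Both lead to a vertex whose pointer $\self$ is $f(u)$, and there is only one such vertex.
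\end{proof}

\begin{lemma}\label{lem:sound}
A graph with a valid marking is feasible.
\end{lemma}

\begin{proof}
Let $C$ be an $S$-cycle. For each of its edges, fix an order, a placement, and a rule witnessing compatibility. Apply Lemma~\ref{lem:cycle} with $f=\tp$. Either all edges are inner, or there is a vertex $a$ such that the two edges at $a$ are outer, with $a$ as their second vertex, and all other edges are inner. Put $A=C$ in the first case and $A=C-a$ in the second. All vertices of $A$ have the same kind and the same pointer $\blk=b$, and $A$ contains the first vertex of every edge of $C$. Color $A$ by $\col$, and give $a$ the color $0$ if it exists.

The common kind is not free, since (E1) excludes ends in $S$. If it is bip, then $C$ is properly $2$-colored and hence even. The problem is then SOCT, so $C$ is not forbidden.

Suppose that the kind is ring. The monochromatic edges of $C$ are exactly those using (E5), and there is at most one of them. Indeed, the first vertex of such an edge is the unique vertex $u$ claiming $(b,1)$. If $u$ also claims $(b,2)$, the edge is outer by (V3), and its other end is determined by $\tp(u)$. Otherwise the edge is inner, and its other end is the unique vertex claiming $(b,2)$.

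Assume that no edge of $C$ uses (E5), and apply Lemma~\ref{lem:cycle} with $f=\pa$. Edges using (E3) are level and have no end in $S$, so not all edges are level. Hence there is a vertex $a'$ such that $C-a'$ is a path of such edges, and this path has at least one edge. All its vertices have $\ins=\up=0$. Rule (E4) now gives $\ins(a')=0$, so $C$ avoids $S$, a contradiction.

Thus exactly one edge uses (E5), and $C$ is odd. Since (E5) is unavailable for SFVS, the problem is SECT, and $C$ is not forbidden.
\end{proof}

\subsection{The canonical marking}

Part~(a) of the next lemma appears in~\cite{BBBK20}. Part~(b) is a form of the characterization in~\cite[Lemma~3.1]{JBDP21}.

\begin{lemma}\label{lem:blocks}
Let $B$ be a $2$-connected graph, and let $e$ be an edge of $B$ incident with a vertex $s\in S$.
\begin{enumerate}[(a)]
\item If $B$ has no odd $S$-cycle, then $B$ is bipartite.
\item If $B$ has no even $S$-cycle, then $B-e$ is connected and bipartite, it has no $S$-cycle, and the ends of $e$ lie on the same side.
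\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that $B-s$ contains an odd cycle. By Menger's theorem, two paths that meet only in $s$ lead from $s$ to distinct vertices of this cycle. Its two arcs complete them to $S$-cycles of both parities. So $B-s$ is bipartite in both cases, and (a) follows.

In case (b), any two neighbors of $s$ are joined by a path in $B-s$, and this path is odd. They therefore lie on opposite sides, so $s$ has exactly two neighbors. Hence $B-e$ is connected and bipartite, and the ends of $e$ lie on the same side. All cycles of $B-e$ are even, so none meets $S$.
\end{proof}

Let $H$ be a nonempty feasible graph. Add a root $\omega\notin S$ adjacent to one vertex of each component. The resulting graph $H^+$ is connected and feasible. Let $B$ be a block of $H^+$, with top $t_B$. Call $B$ free if it avoids $S$. Otherwise its kind is bip for SOCT, and ring for SFVS and SECT.

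If $B$ is a ring with a cycle, which happens only for SECT, choose an edge $e_B$ of $B$ incident with $S$ and put $B^-=B-e_B$. In all other cases put $B^-=B$. Root $B^-$ at $t_B$. By Lemma~\ref{lem:blocks}, $B^-$ is bipartite unless $B$ is free, and it has no $S$-cycle if $B$ is a ring.

For a vertex $u\in V(H)$ with home block $B$, let $p(u)$ be the top of the home block of $u$ in $B^-$. Define a tree $F$, rooted at $\omega$, whose elements are the vertices and the blocks of $H^+$. The parent of a block $B$ is $t_B$. The parent of a vertex $u$ with home block $B$ is $B$ if $p(u)=t_B$, and is $p(u)$ otherwise.

The \emph{canonical marking} gives $u$ the tuple $(u,p(u),B,t_B)$ over $F$, and the following tag. Its kind is that of $B$. The bits $\ins(u)$ and $\up(u)$ tell whether $u\in S$ and whether $p(u)\in S$. If $B$ is free, then $\col(u)=0$. Otherwise $\col(u)$ is the color of $u$ in the proper $2$-coloring of $B^-$ that gives $t_B$ the color $0$. If $e_B$ avoids $t_B$, its two ends receive $\ends=\{1\}$ and $\ends=\{2\}$. If $e_B=ut_B$, then $\ends(u)=\{1,2\}$. All remaining sets $\ends$ are empty.

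Every element of $F$ has a \emph{type}, vertex or block. The first pointer determines the others by the following rule.
\begin{quote}
$(\ast)$\quad $\pa$ is the nearest proper ancestor of $\self$ of vertex type, $\blk$ is the nearest ancestor of $\self$ of block type, and $\tp$ is the nearest ancestor of $\blk$ of vertex type.
\end{quote}

\begin{lemma}\label{lem:complete}
The canonical marking is valid.
\end{lemma}

\begin{proof}
Conditions (V1) and (V3) hold by construction. Let $uv$ be an edge of $H$ in a block $B$. If it avoids $t_B$, both orders have an inner placement. If $v=t_B$, then $(u,v)$ has an outer placement. Free blocks thus satisfy (E1), blocks of kind bip satisfy (E2), and $e_B$ satisfies (E5).

Any other edge $uv$ of a ring lies in a block $B'$ of $B^-$. If one end, say $v$, is the top of $B'$, then $u\ne t_B$ and $p(u)=v$, so (E4) holds. Otherwise $B'$ has at least three vertices, so it is $2$-connected and avoids $S$. Then $p(u)=p(v)$ is the top of $B'$, and (E3) holds.
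\end{proof}

The next lemma is what makes dense graphs as cheap as sparse ones.

\begin{lemma}\label{lem:anchor}
Let $I,O\subseteq V(H)$ be nonempty sets such that every vertex of $I$ is adjacent to every vertex of $O$. There is a vertex $w$ of $H$ such that, in the canonical marking, every common pointer of a vertex $u\in I$ and a vertex $v\in O$ is a pointer of $w$.
\end{lemma}

\begin{proof}
If $I$ or $O$ is a singleton, take its element. Otherwise the biclique between $I$ and $O$ is $2$-connected and lies in one block $B$. Each of its edges is on a $4$-cycle, while $e_B$, if defined, is on no even cycle. So the biclique lies in one block $B'$ of $B^-$. The non-top vertices of $B'$ are siblings in $F$ and agree on $\pa$, $\blk$, and $\tp$. Let $w$ be one of them.

Given $u$ and $v$, we may assume by symmetry that $u$ is not the top of $B'$. Then $v$ is a sibling or a proper ancestor of $u$ in $F$, so $\self(u)$ is not a pointer of $v$. The other three pointers of $u$ are pointers of $w$.
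\end{proof}

\subsection{Gluing small posets}\label{sec:glue}

Our algorithms see only a small part of the poset at a time. A \emph{patchwork} on a rooted tree $T$ assigns a finite poset $F_t$ to each node $t$. It also assigns to each non-root node $t$ a \emph{gluing map} $g_t$, an isomorphism from an induced subposet of $F_t$ onto an induced subposet of the poset of its parent. Finally, some graph vertices are \emph{registered}, each at one node $t$ and with a mark over $F_t$.

Define sets $U_t\subseteq F_t\times\{0,1,2\}$ from the leaves upwards. The set $U_t$ is the union of the claim sets of the vertices registered at $t$ and of the sets $g_{t'}(U_{t'})$ for the children $t'$ of $t$. Here $g_{t'}$ acts on first coordinates, and claims outside its domain are dropped. The patchwork is \emph{clash-free} if all these unions are disjoint unions.

\begin{lemma}\label{lem:glue}
Let $P$ be obtained from the disjoint union of the sets $F_t$ by identifying each $z$ in the domain of $g_t$ with $g_t(z)$. Then each map $F_t\to P$ is injective, and $P$ has a partial order extending the orders of all $F_t$. The patchwork is clash-free if and only if no two registered vertices share a claim over $P$.
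\end{lemma}

\begin{proof}
Since $T$ is a tree and the gluing maps are injective, each element of $P$ occurs at a connected set of nodes, once at each. Two elements that occur together at two nodes also do so along the path between these nodes, and they compare in the same way throughout.

Suppose that the union of the orders has a directed cycle, and take a shortest one. Choose an element $z$ on it whose topmost node $t$ is deepest. The predecessor $z^-$ and the successor $z^+$ of $z$ on the cycle each share a node with $z$, and their topmost nodes are no deeper than $t$. So both occur at $t$, and $z^-<z<z^+$ in $F_t$. Transitivity gives a shorter cycle, or a contradiction if $z^-=z^+$. Hence the union is acyclic, and its transitive closure is the required order.

By connectivity, $U_t$ consists of the claims on elements of $F_t$ made by vertices registered in the subtree of $t$. So a union that is not disjoint comes from two vertices sharing a claim. Conversely, two such vertices give a union that is not disjoint at the lowest common ancestor of their nodes.
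\end{proof}

In particular, suppose that all $F_t$ are induced subposets of the poset of one valid marking, that the registered marks come from this marking, and that all gluing maps are restrictions of the identity. Then the patchwork is clash-free by (V3).

\section{Hitting cycles in graphs of bounded treewidth and clique-width}\label{sec:alg}

Fix a compression of $G$. We first replace condition (V2) by conditions on single arcs and links.

\subsection{Annotations}

A \emph{profile} is a pair $(\theta,Q)$ with $\theta\in\Theta$ and $Q\subseteq[4]^2$. There are constantly many profiles. We compose relations from left to right and write $\mathrm{id}$ for the identity relation on $[4]$.

An \emph{annotation} over $P$ gives each point $x$ a tuple $\tau(x)\in P^4$ and a set $\Pi(x)$ of profiles. For a vertex $v$ there are two options. Either $\Pi(v)=\varnothing$, and $v$ is \emph{deleted}, or $\Pi(v)=\{(\theta,\mathrm{id})\}$, and $v$ has the mark $(\theta,\tau(v))$. The annotation is \emph{consistent} if the following hold.
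\begin{enumerate}[(A1),leftmargin=3em]
\item For each arc $x\to y$ and each $(\theta,Q)\in\Pi(x)$, we have $\bigl(\theta,\,Q\circ\eq(\tau(x),\tau(y))\bigr)\in\Pi(y)$.
\item For each link $xy$, each $(\theta,Q)\in\Pi(x)$, and each $(\theta',Q')\in\Pi(y)$, we have
\[\mathrm{Comp}\bigl(\theta,\ \theta',\ Q\circ\eq(\tau(x),\tau(y))\circ (Q')^{-1}\bigr).\]
\end{enumerate}

\begin{lemma}\label{lem:annot}
\begin{enumerate}[(a)]
\item In a consistent annotation, adjacent undeleted vertices have compatible marks.
\item If $G-X$ is nonempty and feasible, its canonical marking extends to a consistent annotation that deletes exactly $X$, and in which every $\tau(x)$ is the tuple of some vertex of $G-X$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $u\in I(x)$ be undeleted, with tag $\theta$. Applying (A1) along a path from $u$ to $x$ gives a profile $(\theta,Q)\in\Pi(x)$ with $Q\subseteq\eq(\tau(u),\tau(x))$. If an edge $uv$ is produced by the link $xy$, then (A2) gives $\mathrm{Comp}$ for the tags of $u$ and $v$ and a subset of $\eq(\tau(u),\tau(v))$. Monotonicity finishes the proof.

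(b) For a gate $a$, put $I_a=I(a)\setminus X$. Let $O_a$ be the union of the sets $I(y)\setminus X$ over all links $xy$ such that $x$ is reachable from $a$. Every vertex of $I_a$ is adjacent to every vertex of $O_a$. If both sets are nonempty, let $\tau(a)$ be the tuple of the vertex given by Lemma~\ref{lem:anchor}. Give the remaining gates and the vertices of $X$ the tuple of an arbitrary vertex of $G-X$. For gates, let the sets $\Pi$ be the smallest ones satisfying (A1).

Consider a link $xy$ and two profiles as in (A2). They arise along directed paths from undeleted vertices $u$ and $v$ to $x$ and $y$, respectively. Thus $uv$ is an edge of $G-X$. Each gate $a$ on the first path has $u\in I_a$ and $v\in O_a$, and symmetrically for the second path. So every common pointer of $u$ and $v$ occurs in the tuple of every point on both paths. The relation in (A2) is therefore exactly $\eq(\tau(u),\tau(v))$, and (A2) follows from Lemma~\ref{lem:complete}.
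\end{proof}

\subsection{The algorithm}

Let $(T,\{W_t\})$ be a nice tree decomposition of the compression, of width $k$. We express the problem as a CSP $\Phi$ of small volume. This gives the algorithm, and we reuse it in Section~\ref{sec:sat}.

Put $K=4(k+1)$. A \emph{frame} is an ordered rooted forest with at most $K$ elements, each of type vertex or block, numbered in preorder. There are at most $4^j$ ordered forests with $j$ elements, so there are $2^{\Oh(k)}$ frames. Restricting the ancestor order, the preorder, and the types of an ordered typed forest to at most $K$ elements gives a frame.

For each node $t$, the CSP has the following variables.
\begin{itemize}
\item A \emph{control variable}, with $2^{\Oh(k)}$ values. It specifies a frame $F_t$, a set $U_t\subseteq F_t\times\{0,1,2\}$, a set of profiles $\Pi_t(x)$ for each $x\in W_t$, and two subsets of $[K]$ of equal size. We let $g_t$ be the increasing bijection from the first subset to the second.
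\item A \emph{position variable} $z_{t,x}\in[K]$ for each $x\in W_t$.
\end{itemize}
Let $\tau_t(x)$ be the tuple obtained from $\self=z_{t,x}$ by applying rule $(\ast)$ in $F_t$. Each undeleted vertex is registered at the topmost node whose bag contains it. At most one vertex is registered at any node, since the decomposition is nice. The constraints at $t$ are as follows.
\begin{enumerate}[(C1),leftmargin=3em]
\item For $x\in W_t$, the position $z_{t,x}$ is an element of $F_t$ of vertex type, and the ancestors required by $(\ast)$ exist. If $x$ is a vertex of $G$, then either $\Pi_t(x)=\varnothing$ and $x$ has finite weight, or $\Pi_t(x)=\{(\theta,\mathrm{id})\}$ for a tag $\theta$ with the correct bit $\ins$.
\item The arcs and links inside $W_t$ satisfy (A1) and (A2) for $\tau_t$ and $\Pi_t$.
\item For each child $t'$, the map $g_{t'}$ is a gluing map from $F_{t'}$ to $F_t$. For each $x\in W_t\cap W_{t'}$, it sends $\tau_{t'}(x)$ to $\tau_t(x)$, and $\Pi_{t'}(x)=\Pi_t(x)$.
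\item $U_t$ is the union prescribed in Section~\ref{sec:glue}, and this union is disjoint.
\end{enumerate}
We impose these conditions separately for each point, arc, and link. Each constraint then involves at most three control variables and two position variables.

\begin{lemma}\label{lem:csp}
If a solution of $\Phi$ deletes $X$, then $G-X$ is feasible. Conversely, if $X$ has finite weight and $G-X$ is nonempty and feasible, then some solution of $\Phi$ deletes exactly $X$.
\end{lemma}

\begin{proof}
A solution defines a clash-free patchwork. Let $P$ be the poset from Lemma~\ref{lem:glue}. By (C3), each point has a well-defined tuple over $P$ and a well-defined set of profiles. Each $F_t$ injects into $P$, and every arc and link lies in a bag, so (C2) makes this annotation consistent. Now (V1) follows from (C1), (V2) from Lemma~\ref{lem:annot}(a), and (V3) from Lemma~\ref{lem:glue}. By Lemma~\ref{lem:sound}, $G-X$ is feasible.

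Conversely, take the annotation of Lemma~\ref{lem:annot}(b), and order the children of each element of the canonical tree $F$ arbitrarily. Let $F_t$ be the restriction of $F$ to the entries of the tuples $\tau(x)$ for $x\in W_t$. Let $z_{t,x}$ be the first entry of $\tau(x)$. All four entries are present in $F_t$, so rule $(\ast)$ in $F_t$ recovers $\tau(x)$. Glue adjacent frames along their common elements. These maps preserve the preorder, so they are increasing. Conditions (C1)--(C3) hold, and (C4) holds by the remark after Lemma~\ref{lem:glue}.
\end{proof}

\begin{lemma}\label{lem:volume}
$\Phi$ has a tree decomposition with $\Oh(k\,|V(T)|)$ nodes in which every bag has at most three control variables and $k+2$ position variables. It is a path decomposition if $T$ has no join node.
\end{lemma}

\begin{proof}
For each node $t$, make a bag containing the positions at $t$ and the control variables of $t$ and its children. Connect it to the bag of each child $t'$ by a chain of bags that contain the control variables of $t$ and $t'$. Along the chain, first drop the positions of $W_t\setminus W_{t'}$. Then, for one $x\in W_t\cap W_{t'}$ at a time, add $z_{t',x}$ and drop $z_{t,x}$. Finally add the positions of $W_{t'}\setminus W_t$. The variables of every constraint lie together in one of these bags.
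\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Section~\ref{sec:prelim}, we may assume a compression with a nice tree decomposition of width $k+\Oh(1)$ and with $k^{\Oh(1)}n$ nodes. Charge the weight of a deleted vertex to the control variable of the topmost node containing it. By Lemma~\ref{lem:csp}, the cheapest solution of $\Phi$ gives an optimal deletion set. The bags of Lemma~\ref{lem:volume} have volume
\[(\Oh(k))^{k+\Oh(1)}\cdot2^{\Oh(k)}=k^k\cdot2^{\Oh(k)},\]
and the constraints in a bag can be evaluated in time $k^{\Oh(1)}$. Dynamic programming gives the claimed running time.
\end{proof}

\section{Equivalence with satisfiability}\label{sec:sat}

In this section instances are unweighted and come with a budget $b$.

\subsection{The upper bound}

\begin{lemma}\label{lem:tosat}
For each of the five problems, the exponent is at most $\spw$ for pathwidth, and at most $\stw$ for treewidth, clique-width, and multi-clique-width.
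\end{lemma}

\begin{proof}
Extend each control variable of $\Phi$ by a counter for the deleted vertices charged in its subtree. Add constraints that update the counters and bound the root counter by $b$. Then write all variables in binary. By Lemma~\ref{lem:volume}, a bag holds $k\log k+\Oh(k+\log N)$ bits, and a constraint involves only $\Oh(k+\log N)$ bits.

Exclude each violating assignment of a constraint, and each unused code, by one clause. The resulting formula has size $2^{\Oh(k)}N^{\Oh(1)}$, and it is satisfiable exactly for yes-instances. It comes with a decomposition of width $p=k\log k+\Oh(k+\log N)$, which is a path if we started with a path decomposition. A satisfiability algorithm with dependence $2^{\alpha p}$ therefore gives time $k^{\alpha k}2^{\Oh(k)}N^{\Oh(1)}$. Finally, $2^{\Oh(k)}=\Oh(k^{\varepsilon k})$ for every $\varepsilon>0$.
\end{proof}

\subsection{The lower bound}

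We first pack the Boolean variables into registers of $\ell$ bits. We may assume that the formula has no empty clause.

\begin{lemma}\label{lem:registers}
Let a CNF formula be given with a tree decomposition of width $p$, and let $q=2^\ell$ with $\ell\ge1$. In time polynomial in $q$ and the input length, one can construct an equisatisfiable CSP with domain size $q$ and a tree decomposition of width at most $\lceil(p+1)/\ell\rceil+2$. Each constraint has at most four variables and between $1$ and $2q$ allowed tuples. If the given decomposition is a path, then so is the new one, and every variable occurs in at most two constraints.
\end{lemma}

\begin{proof}
Make the decomposition nice, assign slots to the Boolean variables, and assign each clause to a node whose bag contains its variables. Split the slots into $w=\lceil(p+1)/\ell\rceil$ \emph{registers} of at most $\ell$ slots each. The domain is $\{0,1\}^\ell$, and two fixed values also serve as Boolean values. We go down from the root, keeping a \emph{current} CSP variable for each register. At the root these variables are fresh.
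\begin{itemize}
\item When a Boolean variable enters the bag, replace the current variable $x$ of its register by a fresh variable $x'$. Require that $x$ and $x'$ agree outside the slot of the entering variable.
\item For a clause $\lambda_1\vee\dots\vee\lambda_r$ assigned to the present node, create variables $f_0,\dots,f_r$. For $j=1,\dots,r$, replace the current variable $x$ of the register holding $\lambda_j$ by a fresh variable $x'$. Add a constraint on $(x,x',f_{j-1},f_j)$ saying that $x'=x$, that $f_{j-1}$ and $f_j$ are Boolean, and that $f_j=f_{j-1}\vee\lambda_j$, where $\lambda_j$ is read from $x$. The first of these constraints also requires $f_0=0$, and the last one requires $f_r=1$.
\item At a join node, both children continue with the same current variables.
\end{itemize}
The value of a slot cannot change while its Boolean variable stays in the bag, and it can be chosen freely when the variable enters. So the CSP is satisfiable if and only if the formula is.

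Each step needs a bag with the $w$ current variables and at most three more. A tuple allowed by a constraint is determined by $x$ and one bit, and every constraint allows some tuple. Without join nodes, a register variable occurs only in the constraints that create and replace it, and each $f_j$ occurs at most twice. We discard variables that occur in no constraint.
\end{proof}

\begin{lemma}\label{lem:gadget}
Let a CSP as in Lemma~\ref{lem:registers} be given with a tree decomposition of width $w$. In polynomial time one can construct equivalent instances of \textup{NMwC}, \textup{SFVS}, \textup{SOCT}, and \textup{SECT}, with tree decompositions of width $w+\Oh(q)$. If every variable occurs in at most two constraints, the same holds for \textup{ECT}. Path decompositions yield path decompositions.
\end{lemma}

\begin{proof}
We first build a graph $G_0$ for NMwC. It has a terminal $y_a$ for each domain value $a$, and further terminals $y'_1,\dots,y'_{2q}$. For each constraint $R$, we add the following cliques, called \emph{cells}.
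\begin{itemize}
\item A \emph{selector cell}, with one vertex for each allowed tuple of $R$. Its $j$th vertex is adjacent to $y'_j$.
\item For each variable $x$ of $R$, a \emph{value cell}, with one vertex $(R,x,a)$ for each value $a$. This vertex is adjacent to $y_a$ and to every tuple in the selector cell of $R$ that does not give $x$ the value $a$.
\end{itemize}
The edges inside or between cells are \emph{conflict edges}. For each value cell, add a \emph{port} adjacent to all its vertices. For each variable, choose one of its ports as the \emph{main port} and join it to the other ports of that variable. The budget is $b=\sum_\Gamma(|\Gamma|-1)$, where the sum is over all cells $\Gamma$.

Call a vertex set \emph{tight} if it has size at most $b$ and covers all conflict edges. A tight set leaves exactly one vertex in each cell and contains nothing outside the cells. In each constraint, the surviving tuple agrees with the surviving values. All ports survive. Hence a tight set separates the terminals if and only if, for each variable, the same value survives in all its cells. So the tight sets that separate the terminals correspond to the solutions of the CSP.

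The two ends of a conflict edge are adjacent to different terminals. Thus every multiway cut of size at most $b$ is tight, which proves the claim for NMwC.

For the cycle problems, extend $G_0$ to a graph $G_1$ as follows. Add a \emph{hub} $h$. For each terminal $y$, add a triangle $y\,\bar y\,\hat y$ with two new vertices, and the edge $\bar yh$. For each conflict edge $uv$, add paths $u\,s\,v$ and $u\,s'\,s''\,v$ with three \emph{private} vertices. Let $S$ consist of $h$ and all private vertices. The budget remains $b$.

Consider a solution of size at most $b$ to any of the four cycle problems. Every cycle through a private vertex of $uv$ passes through $u$, so we may assume that the solution has no private vertices. The edge $uv$ forms an odd and an even $S$-cycle with its two paths. So the solution is tight. If two terminals remained connected in $G_0$, take a shortest path between distinct terminals. The hub and the two triangles would complete it to $S$-cycles of both parities. Hence the solution separates the terminals, and the CSP is satisfiable.

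Conversely, let $X$ be a tight set that separates the terminals. No cycle of $G_1-X$ contains a private vertex or $h$, so there is no $S$-cycle. Suppose in addition that every variable occurs at most twice. A variable occurring twice contributes a $5$-cycle, formed by a terminal, two surviving cell vertices, and two ports. These $5$-cycles and the triangles at the terminals are the only blocks of $G_1-X$ that are not bridges. So $G_1-X$ has no even cycle.

For the width, replace each variable in the given decomposition by its main port. Add the hub, the terminals, and their triangles to all bags. For each constraint, choose a bag containing its variables and expand it into a chain of copies. Add the $\Oh(q)$ cell vertices and the ports of the constraint to all these copies, and add the private vertices of each of its conflict edges to one copy, using a different copy for each edge. The width is $w+\Oh(q)$.
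\end{proof}

\begin{lemma}\label{lem:subdivide}
Let $G$ be given with a tree decomposition of width $k$, and let $G'$ arise by subdividing every edge twice. A $(k+5)$-expression of $G'$ can be computed in polynomial time.
\end{lemma}

\begin{proof}
Make the decomposition nice and assign slots. We use the slots as labels, together with a label $0$ and three working labels. At a node $t$, we have built the vertices forgotten so far and the subdivision vertices of their edges. A vertex that still lacks an edge to a vertex $u$ of the current bag carries the slot of $u$. All others carry the label $0$.

A join node is a disjoint union. When $v$ is forgotten, create it with a working label, join it to its slot, and rename that slot to $0$. For each neighbor $u$ of $v$ in the remaining bag, attach a path of two new vertices to $v$, using the other two working labels. Give the first the label $0$ and the second the slot of $u$. Finally give $v$ the label $0$.
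\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:equiv}]
The upper bounds are Lemma~\ref{lem:tosat}. For the lower bounds, take a formula with a decomposition of width $p$. We may assume that $p$ is large, since bounded width is solvable in polynomial time. Apply Lemmas~\ref{lem:registers} and~\ref{lem:gadget} with $\ell=\lfloor\log p-2\log\log p\rfloor$. Then $q\le p/\log^2p$, and the resulting instance has polynomial size and width
\[k\le\frac{p+1}{\ell}+\Oh(q)=(1+o(1))\frac{p}{\log p}.\]
Hence $k\log k\le(1+o(1))p$. An algorithm with dependence $k^{\alpha k}$ therefore decides satisfiability with dependence $2^{(\alpha+o(1))p}$. Starting from path decompositions, this shows that all five problems have exponent at least $\spw$ for pathwidth and treewidth. Starting from tree decompositions, it shows that all but ECT have exponent at least $\stw$ for treewidth.

For clique-width and multi-clique-width, apply Lemma~\ref{lem:subdivide} to the constructed graph. Subdividing every edge twice preserves the parity of cycles. A subdivision vertex in a solution can be replaced by an end of its edge. For NMwC that end can be chosen to be a non-terminal, since no two terminals of $G_0$ are adjacent. So the instance remains equivalent, and the same bounds follow.
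\end{proof}

\section{Hitting cycles in graphs of bounded rank-width and mim-width}\label{sec:rank}

A \emph{layout} of $G$ is a rooted binary tree whose leaves are the vertices of $G$. Let $V_t$ be the set of leaves below a node $t$. The \emph{cut at $t$} is the bipartite graph of the edges between $V_t$ and its complement. The \emph{mim-width} of the layout is the largest size of an induced matching in one of these cuts. Its \emph{rank-width} is the largest rank over $\mathbb F_2$ of the bipartite adjacency matrix of one of these cuts. The rank-width of $G$ is the minimum over all layouts.

Two vertices of $V_t$ are \emph{twins at $t$} if they have the same neighbors outside $V_t$. We prove the following more general statement.

\begin{theorem}\label{thm:layout}
Let $m\ge1$ and $\nu\ge2$. Given a layout of mim-width at most $m$ with at most $\nu$ twin classes at each node, the five weighted problems can be solved in time $\nu^{\Oh(m)}n^{\Oh(1)}$.
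\end{theorem}

We may assume $m\le\nu\le n$. For NMwC, we attach the additional vertex above the root of the layout. This increases $m$ by at most one and at most doubles $\nu$.

\subsection{Small representative sets}

A \emph{record} is a pair $(u,L)$ consisting of a vertex and a mark. It \emph{rejects} a record $(v,L')$ if $uv\in E(G)$ and the marks $L$ and $L'$ are incompatible. This relation is symmetric. Let $R$ and $R'$ be sets of records whose vertices lie in $V_t$. We say that $R$ \emph{represents $R'$ at $t$} if every record $(v,L')$ with $v\notin V_t$ that is rejected by a member of $R'$ is also rejected by a member of $R$.

Here $L'$ is an arbitrary mark. If the marks in $R\cup R'$ are over a set $P$, it suffices to test marks $L'$ over $P\cup\{\star\}$, where $\star$ stands for any element outside $P$. So representation can be checked in polynomial time, and it is unaffected by enlarging $P$.

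The next proof uses a sampling argument familiar from fault-tolerant spanners~\cite{BP19,PST24}. Put $\mu=2^{20}|\Theta|\,m$.

\begin{lemma}\label{lem:rep}
If no proper subset of $R$ represents $R$ at $t$, then $|R|\le\mu$.
\end{lemma}

\begin{proof}
For each $\xi=(u_\xi,L_\xi)\in R$, there is a record $(v_\xi,L^*_\xi)$ with $v_\xi\notin V_t$ that is rejected by $\xi$ and by no other member of $R$. Let $\tau$ and $\tau^*$ be the tuples of $L_\xi$ and $L^*_\xi$, and put
\[A_\xi=\{(i,\tau_i):i\in[4]\},\qquad B_\xi=\{(i,\tau^*_j):i,j\in[4],\ \tau_i\ne\tau^*_j\}.\]
These sets are disjoint and have at most $20$ elements in total.

Suppose that $\zeta\in R\setminus\{\xi\}$ has the same tag as $\xi$, and that $A_\zeta\cap B_\xi=\varnothing$. The tuple $\tau'$ of $L_\zeta$ then satisfies $\eq(\tau',\tau^*)\subseteq\eq(\tau,\tau^*)$. By monotonicity, $L_\zeta$ is incompatible with $L^*_\xi$. Since $\zeta$ does not reject $(v_\xi,L^*_\xi)$, we have $u_\zeta v_\xi\notin E(G)$.

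Form a random set $Y$ by including each element of $\bigcup_\xi(A_\xi\cup B_\xi)$ independently with probability $1/2$. Select $\xi$ if $A_\xi\subseteq Y$ and $B_\xi\cap Y=\varnothing$. This happens with probability at least $2^{-20}$. By the previous paragraph, the edges $u_\xi v_\xi$ of the selected records with a fixed tag are distinct and form an induced matching in the cut. So at most $|\Theta|m$ records are ever selected. Taking expectations gives $2^{-20}|R|\le|\Theta|m$.
\end{proof}

\subsection{The algorithm}

\begin{proof}[Proof of Theorem~\ref{thm:layout}]
At each node, designate one vertex of each twin class. A \emph{state} at $t$ consists of:
\begin{itemize}
\item a linear order $F_t$ with at most $8\mu$ elements;
\item a set $R_t$ of at most $\mu$ records, with designated vertices and with marks over $F_t$;
\item a set $U_t\subseteq F_t\times\{0,1,2\}$;
\item if $t$ is not the root, an increasing partial map $g_t$ from $F_t$ to $[8\mu]$ whose domain contains all pointers in $R_t$.
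\end{itemize}
There are $(\nu m)^{\Oh(m)}=\nu^{\Oh(m)}$ states.

At a leaf $v$, there are two options. Either $v$ is deleted, we pay its weight, and $R_t=U_t=\varnothing$. Or $v$ is registered with a mark $L(v)$ satisfying (V1), we have $R_t=\{(v,L(v))\}$, and $U_t$ is the set of claims of this mark.

At a node $t$ with children $t_1$ and $t_2$, we require that $g_{t_1}$ and $g_{t_2}$ map into $F_t$, and we use them to view $R_{t_1}$ and $R_{t_2}$ as sets of records over $F_t$. We further require that:
\begin{enumerate}[(i)]
\item no member of $R_{t_1}$ rejects a member of $R_{t_2}$;
\item $R_t$ represents $R_{t_1}\cup R_{t_2}$ at $t$;
\item $U_t$ is the disjoint union of $g_{t_1}(U_{t_1})$ and $g_{t_2}(U_{t_2})$.
\end{enumerate}
By enumerating triples of states at each node, we find a cheapest choice of states satisfying all requirements in time $\nu^{\Oh(m)}n^{\Oh(1)}$.

Suppose that such a choice deletes $X$. Lemma~\ref{lem:glue} gives a marking $L$ of $G-X$ that satisfies (V1) and (V3). By (ii) and induction, $R_t$ represents $\{(u,L(u)):u\in V_t\setminus X\}$ at $t$. Assume that an edge $uv$ violates (V2). Choose siblings $t_1,t_2$ with $u\in V_{t_1}$ and $v\in V_{t_2}$. Some $\xi\in R_{t_1}$ rejects $(v,L(v))$. By symmetry, $(v,L(v))$ rejects $\xi$, whose vertex lies outside $V_{t_2}$. So a member of $R_{t_2}$ rejects $\xi$, contrary to (i). Thus $L$ is valid, and $G-X$ is feasible by Lemma~\ref{lem:sound}.

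Conversely, let $X$ be optimal. Take the canonical marking $L$ of $G-X$ and extend its poset to a linear order. The marking remains valid. We choose states from the leaves upwards. At a leaf, $F_t$ consists of the pointers of its vertex, or is empty if the vertex is deleted. At an inner node, $F_t$ consists of the pointers in $R_{t_1}\cup R_{t_2}$. In this union, replace each vertex by its designated twin at $t$, and let $R_t$ be an inclusion-minimal subset that represents the union at $t$. By Lemma~\ref{lem:rep}, $|R_t|\le\mu$. Let $g_t$ be the identity on the pointers in $R_t$.

Every record of $R_t$ has the form $(\hat u,L(u))$, where $u\in V_t\setminus X$ and $\hat u$ is a twin of $u$ at $t$. If two such records at sibling nodes have adjacent vertices, then the original vertices are adjacent too. So (i) follows from (V2). Condition (ii) holds by construction, and (iii) holds by the remark after Lemma~\ref{lem:glue}.
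\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rank}]
For mim-width, apply Theorem~\ref{thm:layout} with $\nu=n$. A layout of rank-width at most $3r+1$ can be computed in time $2^{\Oh(r)}n^{\Oh(1)}$~\cite{OS06}. A cut of rank at most $3r+1$ has at most $2^{3r+1}$ twin classes and no induced matching with more than $3r+1$ edges. Theorem~\ref{thm:layout} then gives time $2^{\Oh(r^2)}n^{\Oh(1)}$.
\end{proof}

\end{document}
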